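\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Afp}{\A_{\mathsf{fp}}}
\newcommand{\Afg}{\A_{\mathsf{fg}}}
\newcommand{\Bfp}{\B_{\mathsf{fp}}}
\newcommand{\Bfg}{\B_{\mathsf{fg}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\monoto}{\rightarrowtail}
\newcommand{\epito}{\twoheadrightarrow}
\DeclareMathOperator{\colim}{colim}

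\title{On Finitely Bounded Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of a theorem of Ad\'amek, Milius, Sousa and
  Wi{\ss}mann: a monomorphism-preserving functor between locally finitely
  presentable categories is finitary iff it is finitely bounded, as long as
  the finitely generated objects of its domain are finitely presentable. One
  image factorization shows that the comparison morphism of an arbitrary
  filtered colimit is invertible.

  The argument also applies to arbitrary functors on strictly locally
  finitely presentable categories. We show that these are the only domains on
  which the equivalence holds for all functors, and that the category of
  posets is not among them. This answers two questions of those authors. The
  theorems and their proofs carry over to $\lambda$-accessible functors.
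\end{abstract}

\section{Introduction}

To check from the definition that a functor $F\colon\A\to\B$ is
\emph{finitary}, one has to consider all filtered colimits in $\A$. It is
usually easier to check that $F$ is \emph{finitely bounded}: each finitely
generated subobject of $FA$ comes from a finitely generated subobject of $A$.
The main theorem of Ad\'amek, Milius, Sousa and
Wi{\ss}mann~\cite[Theorem~3.4]{AMSW} states that
\[
  \text{finitary}\iff\text{finitely bounded}
\]
if $\A$ and $\B$ are locally finitely presentable, $F$ preserves
monomorphisms, and the finitely generated objects of $\A$ are finitely
presentable. (For set functors the equivalence was stated earlier by Ad\'amek
and Porst~\cite{AP}; concerning its proof see~\cite[Remark~3.14]{AMSW}.)

How much is needed to prove this? The only earlier proof that we know is the
one in~\cite{AMSW}, and it rests on six auxiliary results. These identify
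filtered colimits of monomorphisms with unions (Lemma~2.3 there), show that
two classes of colimits are reflected by hom-functors (Lemmas~2.5 and~2.6),
reduce the problem to canonical diagrams (Corollary~2.7), compute images of
filtered colimits (Lemma~2.9), and characterize the preservation of filtered
colimits of monomorphisms (Proposition~3.3).

The proof of Theorem~\ref{T:main} below involves no unions, canonical
diagrams or colimits of monomorphisms. We take any filtered diagram $D$ and
observe that $\colim FD$ and $F(\colim D)$ are covered by the \emph{same}
objects $FM$, where $M$ ranges over the finitely generated subobjects of
$\colim D$. This takes a few lines (Lemma~\ref{L:cover}), and it makes the
comparison morphism invertible at once. Two devices are retained
from~\cite{AMSW}: testing on finitely presentable objects of $\B$, and passing
to an image $m$ in order to cancel $Fm$. The only results we quote for the
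proof are three textbook facts, none of which concerns functors
(Remark~\ref{R:prelim}).

What if $F$ does not preserve monomorphisms? The same lemma yields the second
theorem of~\cite{AMSW}, on strictly locally finitely presentable domains,
without the assumption made there on the codomain. We also prove its converse
(Theorem~\ref{T:strict}) and settle the case of posets (Example~\ref{E:pos}).
These are the two open problems of that paper, and we know of no earlier
solution. Section~\ref{S:lambda} passes to arbitrary regular cardinals.

\section{Preliminaries}

We first fix terminology and list the facts that we take from~\cite{AR}.

An object $P$ of $\A$ is \emph{finitely presentable} if $\A(P,-)$ is finitary,
i.e.~preserves filtered colimits. Explicitly, given a filtered colimit
$c_i\colon D_i\to C$ ($i\in I$), each morphism $P\to C$ factorizes through
some $c_i$, and this factorization is \emph{essentially unique}: for
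$f'\colon P\to D_i$ and $f''\colon P\to D_j$ with $c_i\cdot f'=c_j\cdot f''$
there are connecting morphisms $d\colon D_i\to D_k$ and $d'\colon D_j\to D_k$
with $d\cdot f'=d'\cdot f''$. If this is only required for diagrams with monic
connecting morphisms, $P$ is \emph{finitely generated}. A cocomplete category
is \emph{locally finitely presentable} (\emph{lfp}) if it has a set of
finitely presentable objects of which all objects are filtered colimits.

\begin{notation}
  We write $\Afp$ and $\Afg$ for the classes of finitely presentable and of
  finitely generated objects of $\A$. A subobject $M\monoto A$ is said to be
  finitely generated if $M\in\Afg$.
\end{notation}

\begin{remark}\label{R:prelim}
  Every lfp category $\A$ has the following properties.
  \begin{enumerate}
  \item\label{I:sum} $\Afp$ is closed under finite
    colimits~\cite[Proposition~1.3]{AR}, in particular under finite
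    coproducts and split quotients.

  \item\label{I:image} Each morphism $f$ has the form $m\cdot e$ with $e$ a
    strong epimorphism and $m$ a monomorphism~\cite[Proposition~1.61]{AR}. We
    call $m$ the \emph{image} of $f$. That an epimorphism $e$ is strong means
    that it has the \emph{diagonal fill-in} property: if $g\cdot e$
    factorizes through a monomorphism, then $g$ factorizes through that
    monomorphism.

  \item\label{I:fg} $\Afg$ consists of the strong quotients of objects of
    $\Afp$~\cite[Proposition~1.69]{AR}. Thus the image of a morphism with
    domain in $\Afp$ is a finitely generated subobject.
  \end{enumerate}
\end{remark}

\begin{remark}\label{R:iso}
  As is well known, a morphism $h\colon X\to Y$ of an lfp category $\A$ is
  invertible if $\A(P,h)$ is bijective for all $P\in\Afp$. Indeed, take a
  colimit $p_k\colon P_k\to Y$ with all $P_k$ in $\Afp$. The unique lifts of
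  the $p_k$ along $h$ form a cocone, which yields $s\colon Y\to X$ with
  $h\cdot s=\id$. For every $x\colon P\to X$ with $P\in\Afp$, injectivity of
  $\A(P,h)$ gives $s\cdot h\cdot x=x$. These $x$ are jointly epic, so
  $s\cdot h=\id$.
\end{remark}

\section{Finitely Bounded Functors and Filtered Colimits}\label{S:fin}

In this section we prove the main theorem, and then determine when the
preservation of monomorphisms is superfluous. Throughout, $\A$ and $\B$ are
lfp categories.

\begin{definition}[{\cite[Definition~3.1]{AMSW}}]\label{D:bounded}
  A functor $F\colon\A\to\B$ is \emph{finitely bounded} if for each finitely
  generated subobject $m_0\colon M_0\monoto FA$ there is a finitely generated
  subobject $m\colon M\monoto A$ such that $m_0$ factorizes through $Fm$.
\end{definition}

\noindent
In that case every morphism $P\to FA$ with $P\in\Bfp$ factorizes through such
an $Fm$, because its image does.

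\begin{notation}\label{N:hat}
  Let a functor $F\colon\A\to\B$ and a filtered diagram $D$ in $\A$ be given.
  We denote the colimits of $D$ and $FD$ by $c_i\colon D_i\to C$ and
  $\ell_i\colon FD_i\to L$, and the comparison morphism by
  \[
    h\colon L\to FC,\qquad h\cdot\ell_i=Fc_i\qquad(i\in I).
  \]
  For $f\colon M\to C$ with $M\in\Afp$, choose a factorization
  $f=c_i\cdot f'$ and put
  \[
    \widehat f=\ell_i\cdot Ff'\colon FM\to L,
    \qquad\text{so that}\qquad h\cdot\widehat f=Ff.
  \]
  The choice does not matter, since the factorization is essentially unique
  and $(\ell_i)$ is a cocone. Consequently,
  $\widehat{f\cdot g}=\widehat f\cdot Fg$ for all $g\colon N\to M$ with
  $N\in\Afp$.
\end{notation}

\begin{lemma}\label{L:cover}
  If $\Afg=\Afp$ and $F$ is finitely bounded, then every morphism
  $z\colon P\to L$ with $P\in\Bfp$ factorizes through $\widehat m$ for some
  finitely generated subobject $m\colon M\monoto C$.
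\end{lemma}

\begin{proof}
  The morphism $z$ factorizes through some $\ell_i$. By finite boundedness it
  therefore factorizes through $\ell_i\cdot Fn$ for some
  $n\colon N\monoto D_i$ with $N\in\Afg=\Afp$. Write $c_i\cdot n=m\cdot e$,
  where $m\colon M\monoto C$ is the image. Then $M\in\Afg=\Afp$, and
  \[
    \ell_i\cdot Fn=\widehat{c_i\cdot n}=\widehat{m\cdot e}
    =\widehat m\cdot Fe.\qedhere
  \]
\end{proof}

\noindent
The morphisms involved form the following commutative diagram:
\[
  \xymatrix@C+1pc{
    P\ar@{-->}[r]
    & FN\ar[r]^{Fe}\ar[d]_{Fn}
    & FM\ar[d]_{\widehat m}\ar[rd]^{Fm}
    \\
    & FD_i\ar[r]_{\ell_i}
    & L\ar[r]_{h}
    & FC
  }
\]

\begin{theorem}[{\cite[Theorem~3.4]{AMSW}}]\label{T:main}
  Suppose that $F\colon\A\to\B$ is a monomorphism-preserving functor between
  lfp categories and that $\Afg=\Afp$. Then
  \[
    \text{$F$ is finitary}\iff\text{$F$ is finitely bounded}.
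  \]
\end{theorem}

\begin{proof}
  ($\Longleftarrow$) Given a filtered diagram $D$, we show that $h$ is
  invertible. By Remark~\ref{R:iso} it is enough that $\B(P,h)$ be bijective
  for each $P\in\Bfp$.

  It is surjective: by finite boundedness every morphism $P\to FC$ factorizes
  through some $Fm=h\cdot\widehat m$.

  It is injective: let $x,y\colon P\to L$ satisfy $h\cdot x=h\cdot y$.
  Lemma~\ref{L:cover}, applied to $[x,y]\colon P+P\to L$, gives
  $x=\widehat m\cdot x'$ and $y=\widehat m\cdot y'$ with $m$ monic. Since
  $h\cdot\widehat m=Fm$ is monic, we get $x'=y'$, whence $x=y$.

  ($\Longrightarrow$) Given a finitely generated subobject
  $m_0\colon M_0\monoto FA$, choose a strong epimorphism
  $q\colon P\epito M_0$ with $P\in\Bfp$, and a filtered colimit
  $a_i\colon A_i\to A$ with all $A_i$ in $\Afp$. As $F$ is finitary,
  $m_0\cdot q$ factorizes through some $Fa_i$, hence through $Fm$, where $m$
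  is the (finitely generated) image of $a_i$. Since $Fm$ is monic, $m_0$
  factorizes through it by diagonal fill-in.
\end{proof}

This completes the proof of the main theorem. Its hypothesis on $\A$ cannot be
weakened, as observed in~\cite[Remark~3.5]{AMSW}:

\begin{remark}\label{R:nec}
  For $M\in\Afg$, any finitely many morphisms $f_1,\dots,f_n\colon M\to X$
  factorize through a single finitely generated subobject of $X$. Indeed,
  choose a strong epimorphism $q\colon P\epito M$ with $P\in\Afp$, take the
  image of $[f_1\cdot q,\dots,f_n\cdot q]$, and use diagonal fill-in. Thus
  $\A(M,-)\colon\A\to\Set$ is finitely bounded, and it preserves
  monomorphisms. If all such functors are finitary, then $\Afg=\Afp$.
\end{remark}

We next consider functors that need not preserve monomorphisms.

\begin{definition}[{\cite[Definition~3.9]{AMSW}}]\label{D:strict}
  The category $\A$ is \emph{strictly lfp} if for each finitely generated
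  subobject $m\colon M\monoto A$ there are morphisms
  \[
    A\xrightarrow{\ v\ }Q\xrightarrow{\ w\ }A
    \qquad\text{with $Q\in\Afp$ and $w\cdot v\cdot m=m$.}
  \]
\end{definition}

\noindent
This implies $\Afg=\Afp$: for $A\in\Afg$ the choice $m=\id_A$ makes $A$ a
split quotient of $Q$.

\begin{theorem}\label{T:strict}
  For an lfp category $\A$ the following are equivalent:
  \begin{enumerate}
  \item\label{I:s1} $\A$ is strictly lfp;
  \item\label{I:s2} a functor from $\A$ to any lfp category is finitary iff
    it is finitely bounded;
  \item\label{I:s3} all finitely bounded functors $\A\to\Set$ are finitary.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \ref{I:s1}$\implies$\ref{I:s2} The proof of Theorem~\ref{T:main} uses that
  $Fm$ is monic only in the last sentence of each direction. In both places,
  choose $v$ and $w$ for $m$ as in Definition~\ref{D:strict}, and conclude as
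  follows.

  In ($\Longleftarrow$) we have
  \[
    \widehat m=\widehat w\cdot F(v\cdot m)
    =\widehat w\cdot Fv\cdot h\cdot\widehat m.
  \]
  As $x$ and $y$ factorize through $\widehat m$, this gives
  $x=\widehat w\cdot Fv\cdot h\cdot x=\widehat w\cdot Fv\cdot h\cdot y=y$.

  In ($\Longrightarrow$) the morphism $m_0\cdot q$ factorizes through $Fm$,
  so $m_0\cdot q=Fw\cdot Fv\cdot m_0\cdot q$. Cancelling $q$, we see that
  $m_0$ factorizes through $Fw$, hence through $Fn$, where $n$ is the
  (finitely generated) image of $w$.

  \ref{I:s2}$\implies$\ref{I:s3} is trivial.

  \ref{I:s3}$\implies$\ref{I:s1} Let $m\colon M\monoto A$ be a finitely
  generated subobject. By Remark~\ref{R:nec} we have $M\in\Afp$. Define
  $F\colon\A\to\Set$ by gluing two copies of $\A(M,-)$: the set $FX$ is
  $\A(M,X)\times\{0,1\}$ modulo the identifications
  \[
    (g\cdot m,0)\sim(g\cdot m,1)\qquad\text{for all $g\colon A\to X$},
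  \]
  and morphisms act by postcomposition. Remark~\ref{R:nec} shows that $F$ is
  finitely bounded, so it is finitary.

  Take a filtered colimit $a_i\colon A_i\to A$ with all $A_i$ in $\Afp$, and
  write $m=a_i\cdot f$. Since $(m,0)\sim(m,1)$, the map $Fa_i$ merges the
  classes of $(f,0)$ and $(f,1)$. As $F$ preserves the colimit, so does $Fd$
  for some connecting morphism $d\colon A_i\to A_j$. This means that
  $d\cdot f=v\cdot m$ for some $v\colon A\to A_j$. Then
  $a_j\cdot v\cdot m=a_j\cdot d\cdot f=m$, so we can take $w=a_j$.
\end{proof}

\begin{remark}
  Under the additional assumption $\Bfg=\Bfp$ on the codomain,
  \ref{I:s1}$\implies$\ref{I:s2} is \cite[Theorem~3.12]{AMSW}. The
  implication \ref{I:s3}$\implies$\ref{I:s1} answers
  \cite[Open Problem~3.15]{AMSW} affirmatively. It strengthens
  \cite[Theorem~3.16]{AMSW}, where a weaker form of strictness is derived
  from a functor that collapses to a point on all objects receiving a
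  morphism from $A$. The functor above refines that idea. Gluing two copies
  of a functor along a subfunctor is a standard construction; see
  \cite[Section~2]{AS} for a related use.
\end{remark}

\begin{example}\label{E:pos}
  Both questions on posets in \cite[Open Problem~3.25]{AMSW} have a negative
  answer.
  \begin{enumerate}
  \item $\Pos$ is not strictly lfp. We use the classical net construction of
    M\"obius. Let $A$ consist of the points and lines of the rational
    projective plane, with $p<l$ iff the point $p$ lies on the line $l$. A
    monotone map $u\colon A\to A$ fixing two distinct points also fixes the
    line through them, which is their only common upper bound. Dually, if it
    fixes two distinct lines, then it fixes their common point.

    Let $M$ consist of $(0,0)$, $(0,1)$ and the points at infinity of the
    slopes $0$, $1$ and $\infty$. Suppose that $u$ fixes these five points.
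    Then it fixes the lines $y=0$ and $y=1$. If it fixes $(n,0)$, then it
    successively fixes the line $y=x-n$, the point $(n+1,1)$, the line
    $x=n+1$ and the point $(n+1,0)$. Hence $u$ has infinitely many fixed
    points. It therefore does not factorize through a finitely presentable,
    i.e.~finite, poset.

  \item $\Pos$ has a finitely bounded endofunctor that is not finitary.
    Indeed, Theorem~\ref{T:strict} now provides such a functor
    $F\colon\Pos\to\Set$. Let $GX$ be $FX$ with the discrete order. Then $G$
    is finitely bounded, because subobjects of discrete posets are discrete.
    It is not finitary, because its composite with the finitary forgetful
    functor $\Pos\to\Set$ is $F$.
  \end{enumerate}
\end{example}

\section{$\lambda$-Bounded Functors}\label{S:lambda}

Let $\lambda$ be an infinite regular cardinal. Using $\lambda$-filtered
diagrams in place of filtered ones, we obtain the classes
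$\A_{\lambda\mathsf p}$ and $\A_{\lambda\mathsf g}$ of
\emph{$\lambda$-presentable} and \emph{$\lambda$-generated} objects, the
\emph{locally $\lambda$-presentable} categories, and the
\emph{$\lambda$-accessible} functors. Definitions~\ref{D:bounded}
and~\ref{D:strict}, read with these two classes, define
\emph{$\lambda$-bounded} functors and \emph{strictly locally
$\lambda$-presentable} categories; see \cite[Section~4]{AMSW}, and
\cite{KM} for bounded set functors. The following theorem contains
\cite[Theorems~4.3 and~4.11]{AMSW}.

\begin{theorem}
  Let $\A$ be locally $\lambda$-presentable. For functors from $\A$ to
  locally $\lambda$-presentable categories consider the equivalence
  \[
    \text{$\lambda$-accessible}\iff\text{$\lambda$-bounded}.
  \]
  \begin{enumerate}
  \item It holds for all monomorphism-preserving functors iff
    $\A_{\lambda\mathsf g}=\A_{\lambda\mathsf p}$.
  \item It holds for all functors iff $\A$ is strictly locally
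    $\lambda$-presentable.
  \end{enumerate}
  In both cases, functors into $\Set$ suffice for the `only if' part.
\end{theorem}

\begin{proof}
  The class $\A_{\lambda\mathsf p}$ is closed under colimits of size less
  than $\lambda$ by \cite[Proposition~1.16]{AR}, and the other two results
  quoted in Remark~\ref{R:prelim} are proved in~\cite{AR} for every
  $\lambda$. Hence the arguments for Remark~\ref{R:iso}, Lemma~\ref{L:cover}
  and Theorems~\ref{T:main} and~\ref{T:strict} apply word for word. In
  Remark~\ref{R:nec} one takes fewer than $\lambda$ morphisms $M\to X$, since
  the $\lambda$-generated sets are those of cardinality less than $\lambda$.
\end{proof}

\end{document}
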